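\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,tikz-cd,enumerate,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{observation}[thm]{Observation}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\tA}{\mathbb{A}}\newcommand{\tI}{\mathbb{I}}
\newcommand{\tK}{\mathbb{K}}\newcommand{\tX}{\mathbb{X}}
\newcommand{\tZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbf{C}}\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}\newcommand{\bJ}{\mathbf{J}}
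\newcommand{\bR}{\mathbf{R}}
\newcommand{\Cat}{\mathrm{Cat}}\newcommand{\CAT}{\mathrm{CAT}_{\infty}}
\newcommand{\FUN}{\mathrm{FUN}}\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}\newcommand{\End}{\mathrm{End}}
\newcommand{\Mon}{\mathrm{Mon}}\newcommand{\MON}{\mathrm{MON}^{\mathrm{opl}}}
\newcommand{\RMod}{\mathrm{RMod}}\newcommand{\RMOD}{\mathrm{RMOD}}
\newcommand{\coAlg}{\mathrm{coAlg}}\newcommand{\PP}{\mathrm{P}}
\newcommand{\Br}{\mathsf{Br}}\newcommand{\Bi}{\mathsf{Bi}}
\newcommand{\Hopf}{\mathsf{coHopf}}\newcommand{\Ret}{\mathsf{Ret}^{\mathrm{adj}}}
\newcommand{\Aug}{\mathsf{Aug}}\newcommand{\Fib}{\mathsf{Fib}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\adj}{\mathfrak{adj}}\newcommand{\mnd}{\mathfrak{mnd}}
\newcommand{\res}{\mathrm{res}}\newcommand{\EM}{\mathrm{em}}
\newcommand{\id}{\mathrm{id}}\newcommand{\op}{\mathrm{op}}
\newcommand{\oplax}{\mathrm{oplax}}

\title{Hopf algebras and adjunctible retracts in $(\infty,3)$-categories}
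\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that the double loops of the free $(\infty,3)$-category on an
  adjunctible retract form the free braided monoidal $\infty$-category on a
  coHopf algebra. More generally, every coHopf algebra in any braided monoidal
  $\infty$-category $\cB$ is realized by a universal adjunctible retract, in an
  $(\infty,3)$-category whose double loops are exactly $\cB$. We deduce a
  positive answer to a question of Johnson-Freyd and Reutter, who constructed
  realizations when $\cB$ is presentable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An algebraic structure on an object of an $\infty$-category involves infinitely
many coherences, so it is valuable to know a finite amount of data that
generates them all. The basic example is an adjunction. Whether a morphism has an
adjoint can be decided in the homotopy 2-category, and yet an adjoint gives rise
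to a fully coherent monad. Two facts show that adjunctions and monads match
exactly: every monad comes from an adjunction, and the endomorphisms of the
source of the left adjoint in the free adjunction form the free monoidal
$\infty$-category on an algebra \cite{SS,RV16}.

Johnson-Freyd and Reutter \cite{JFR} discovered a similar source of \emph{Hopf
algebras}, one categorical level higher. Let $\bC$ be an $(\infty,3)$-category
with a base object $I$. The 2-endomorphisms of $\id_I$ then form a braided (that
is, $\mathbb{E}_2$-) monoidal $\infty$-category $\Omega^2\bC$. A retract
\[
  I \xrightarrow{f} X \xrightarrow{g} I, \qquad \alpha\colon \id_I \simeq gf,
\]
is called \emph{adjunctible} if $f$ has a right adjoint $f^R$, the morphism $g$
has a left adjoint, and the canonical 2-morphism $\beta\colon f^R\to g$ has a
left adjoint $\beta^L$. The first main theorem of \cite{JFR} says that the object
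\begin{equation}\label{eq:H}
  H=\alpha^{-1}\circ \beta f\circ\beta^L f\circ\alpha \quad\in\ \Omega^2\bC
\end{equation}
is then a \emph{coHopf algebra}, meaning a bialgebra whose co-opposite has an
antipode. CoHopf algebras are the mirror images of Hopf algebras, and reversing
the 1-morphisms of $\bC$ turns each statement below into one about Hopf algebras.

Our aim is to prove the counterparts, for retracts and Hopf algebras, of the two
facts about adjunctions and monads.

\subsubsection*{The free adjunctible retract}
Let $\bR$ be the $(\infty,3)$-category freely generated by an adjunctible
retract. Its double loops contain every object and operation in $\Omega^2\bC$
that can be built naturally from such a retract, together with all the relations
among these. Our first result computes them.

\begin{thmA}[see \ref{cor:free}]\label{thm:A}
  The braided monoidal $\infty$-category $\Omega^2\bR$ is freely generated by a
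  coHopf algebra, whose underlying object is \eqref{eq:H}.
\end{thmA}

In \cite{JFR} the $(\infty,3)$-category $\bR$ is identified with the
3-localization of the lax smash square of the free adjunction. The same
construction applied to the free monad is shown there to corepresent bialgebras,
as Hadzihasanovic \cite{Had} had observed in a different model. Johnson-Freyd and
Reutter point out that the first square contains more than the second, since it
supplies an antipode. Theorem~\ref{thm:A} says that on double loops there is
nothing beyond a coHopf algebra, in any homotopical degree.

\subsubsection*{Realizing Hopf algebras}
Write $\Ret$ for the $\infty$-category of $(\infty,3)$-categories equipped with
an adjunctible retract, and $\Hopf$ for that of braided monoidal
$\infty$-categories equipped with a coHopf algebra. Theorem~\ref{thm:A} is the
case of the initial object in the following result.

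\begin{thmA}[see \ref{thm:main}]\label{thm:B}
  The functor $\Ret\to\Hopf$ that takes a retract in $\bC$ to $(\Omega^2\bC,H)$
  has a fully faithful left adjoint. Thus every pair $(\cB,H)$ has an initial
  realization by an adjunctible retract in an $(\infty,3)$-category $\bC$ with
  $\Omega^2\bC\simeq\cB$.
\end{thmA}

Johnson-Freyd and Reutter prove that a realization exists when $\cB$ is
presentably braided monoidal. In the third question at the end of their
introduction they ask whether one exists for arbitrary $\cB$. They suggest
starting from presheaves on $\cB$ and cutting down; the difficulty is to keep the
retract and all its adjoints without also keeping new double loops.

The coHopf structure on \eqref{eq:H} in Theorems~\ref{thm:A} and~\ref{thm:B} is
defined by Tannakian reconstruction, whereas \cite{JFR} defines one using smash
products. We do not compare these two definitions. This is not needed to answer
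their question as posed, since Theorem~\ref{thm:A} lets us transfer realizations
from one to the other. We can moreover prescribe an ambient
$(\infty,3)$-category:

\begin{thmA}[see \ref{thm:JFR}]\label{thm:C}
  Let $\bC$ be any pointed $(\infty,3)$-category and $H$ a coHopf algebra in
  $\Omega^2\bC$. There is a locally fully faithful functor $\bC\to\bD$ and an
  adjunctible retract in $\bD$ from which the construction of \cite{JFR} produces
  $H$. In particular, every coHopf algebra in every braided monoidal
  $\infty$-category $\cB$ arises from that construction with
  $\Omega^2\bD\simeq\cB$.
\end{thmA}

Our method comes from the work of Abell\'an, Gagna, and Haugseng \cite{AGH} on
adjunctions of $(\infty,2)$-categories. They describe (op)lax transformations as
maps of fibrations, deduce that adjoints can be recognized one component at a
time, and reach general targets through the Yoneda embedding. We use their
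theorems, and repeat their strategy one dimension higher, in three steps:
\begin{enumerate}[(1)]
\item In \S\ref{sec:retracts} we express adjunctibility without reference to the
  adjoints of $f$ and $g$, and prove a componentwise criterion for it in
  $(\infty,3)$-categories of presheaves.
\item In \S\ref{sec:bialg} we use straightening for oplax transformations to pass
  between coHopf algebras in $\cB$ and monoidal fibre functors to $\cB$. No
  limits or colimits are required in $\cB$.
\item In \S\ref{sec:main} we deloop a fibre functor to a retract of presheaves,
  and compare it with an arbitrary retract by gluing along a restricted Yoneda
  embedding.
\end{enumerate}
The second step is a coherent form of results of Moerdijk \cite{Moe} and of
Brugui\`eres, Lack, and Virelizier \cite{BLV}; for $\infty$-categories, oplax
monoidal monads have been studied by Heine \cite{Hei17}. The use of gluing to
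prove that a free construction is fully faithful, which occurs twice below, goes
back to Lafont \cite{Laf}.

\subsubsection*{Notation and conventions}
\begin{itemize}
\item Letters such as $\cA$, $\tX$, and $\bC$ denote $\infty$-categories,
  $(\infty,2)$-categories, and $(\infty,3)$-categories, respectively. The inputs
  to our theorems are taken to be small; large ones are handled by enlarging the
  universe.
\item $\Cat_\infty$ and $\Cat_{(\infty,n)}$ are the $\infty$-categories of
  $\infty$-categories and $(\infty,n)$-categories. We write $\CAT$ for the
  $(\infty,2)$-category of $\infty$-categories and $\mathbf{Cat}_2$ for the
  $(\infty,3)$-category of $(\infty,2)$-categories.
\item $\FUN$ is the internal Hom for the cartesian product, and $\Fun$ is its
  underlying $\infty$-category.
\item For parallel 1-morphisms $u,v\colon Z\to X$ in $\bC$ we put
  $[u,v]:=\bC(Z,X)(u,v)$. A functor is \emph{locally fully faithful} if it
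  induces equivalences on all these $\infty$-categories. Juxtaposition denotes
  composition of 1-morphisms and whiskering, and $\circ$ denotes vertical
  composition of 2-morphisms.
\item $[1](K)$ has two objects $0,1$ and a single non-trivial mapping object $K$.
  The \emph{cells} are $[0]$, $[1]([0])$, and $[1]([1])$.
\item $\adj$ is the free adjunction, and $\mnd=B\Delta_+$ is its full
  sub-2-category on the source of the left adjoint.
\item $\Mon(\cV)\subseteq\Fun(\Delta^\op,\cV)$ and
  $\RMod(\cV)\subseteq\Fun(\Delta^\op\times[1],\cV)$ are the $\infty$-categories
  of monoids, and of monoids together with a right module, for the cartesian
  product of $\cV$. We abbreviate $\Mon:=\Mon(\Cat_\infty)$.
\end{itemize}

\section{Adjoints in $(\infty,2)$- and $(\infty,3)$-categories}\label{sec:adjoints}

We collect the results on adjunctions that we need in \S\ref{sec:squares}, and
those on enriched $\infty$-categories in \S\ref{sec:presheaves}. In
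\S\ref{sec:adjoin} we show that an adjoint can be added to an
$(\infty,3)$-category without disturbing the 2-morphisms between its existing
1-morphisms.

\subsection{Adjointable squares and oplax transformations}\label{sec:squares}
Most conditions in this paper concern the invertibility of mates, so we begin
with these.

\begin{defn}
  Suppose the horizontal morphisms in a commutative square
  \[
    \begin{tikzcd}
      a \ar[r,"R"] \ar[d,"p"'] & b \ar[d,"q"] \\
      a' \ar[r,"R'"'] & b'
    \end{tikzcd}
  \]
  in an $(\infty,2)$-category have left adjoints $L$ and $L'$. We regard the
  square as a morphism $R\to R'$ with \emph{source component} $p$, and call it
  \emph{left adjointable} if the mate $L'q\to pL$ is invertible. \emph{Right
  adjointable} squares are defined dually.
\end{defn}

\begin{observation}\label{obs:squares}
  We will use two properties of such squares of $\infty$-categories.
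  \begin{enumerate}[(1)]
  \item Mates are compatible with pasting, so left adjointable squares compose.
    Conversely, a square $R\to R'$ between right adjoints is left adjointable if
    there are left adjointable squares $R'\to R_s$, with jointly conservative
    source components, such that each composite $R\to R_s$ is left adjointable.
  \item The limit of a diagram of right adjoints and left adjointable squares is
    a right adjoint, and its projections are left adjointable
    \cite[Corollary 4.7.4.18]{HA}.
  \end{enumerate}
\end{observation}

An oplax transformation $\phi\colon F\to G$ has naturality cells
$\phi_{a'}F(s)\to G(s)\phi_a$ for $s\colon a\to a'$, and is \emph{strong} if
these are invertible.

\begin{thm}[{Abell\'an--Gagna--Haugseng \cite[\S\S 3.5, 4.2]{AGH}}]\label{thm:AGH}
  Let $S$ be an $\infty$-category and let $\tA$, $\tX$ be
  $(\infty,2)$-categories.
  \begin{enumerate}[(1)]
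  \item Straightening identifies $\FUN(S^\op,\CAT)^{\oplax}$ with the full
    sub-$(\infty,2)$-category of $(\CAT)_{/S}$ on the cartesian fibrations. The
    naturality cell at $s$ is invertible exactly when cartesian morphisms over
    $s$ are preserved.
  \item A morphism of $\FUN(\tA,\tX)^{\oplax}$ has a left adjoint if and only if
    it is strong and its components have left adjoints.
  \item A morphism of $\FUN(\tA,\tX)$ has a left (right) adjoint if and only if
    its components do and its naturality squares are left (right) adjointable.
  \end{enumerate}
\end{thm}

We call a right adjoint $U$ between $\infty$-categories \emph{monadic} if it is
conservative and $U$-split simplicial objects have colimits that $U$ preserves.

\begin{thm}[Riehl--Verity \cite{RV16,RV15}]\label{thm:RV}\
  \begin{enumerate}[(1)]
  \item Restriction to the left (right) adjoint identifies $\Map(\adj,\tX)$ with
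    the subspace of $\Map([1],\tX)$ on the left (right) adjoints.
  \item The restriction $\res\colon\Fun(\adj,\CAT)\to\Fun(\mnd,\CAT)$ has a fully
    faithful right adjoint $\EM$, given by right Kan extension. Its image
    consists of the monadic adjunctions.
  \item A monadic functor $U$ creates all limits that exist in its target. Every
    object of its source is the colimit of a $U$-split simplicial object whose
    terms are in the image of the left adjoint.
  \end{enumerate}
\end{thm}

\begin{observation}\label{obs:funadj}
  Apply Theorem~\ref{thm:RV}(1) to $\FUN(K,\tX)$ for all $\infty$-categories $K$.
  By Theorem~\ref{thm:AGH}(3), this identifies $\Fun(\adj,\tX)$ with the
  subcategory of $\Fun([1],\tX)$ consisting of right adjoints and left
  adjointable squares. In particular, by Theorem~\ref{thm:RV}(2), a left
  adjointable square between monadic functors is invertible as soon as it is
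  invertible on targets.
\end{observation}

\begin{lemma}\label{lem:twoobjects}
  Let $\beta\colon x\to y$ be a morphism in an $(\infty,2)$-category $\tK$.
  Suppose that $\beta_*\colon\tK(t,x)\to\tK(t,y)$ has a left adjoint for $t=y$
  and $t=x$, and that precomposition with $\beta$ gives a left adjointable square
  from the first of these functors to the second. Then $\beta$ has a left
  adjoint.
\end{lemma}
\begin{proof}
  Let $\eta\colon\id_y\to\beta\lambda$ be the unit at $\id_y$ for $t=y$. By
  assumption $\eta\beta$ is a unit at $\beta$ for $t=x$, so there is
  $\epsilon\colon\lambda\beta\to\id_x$ with
  $\beta\epsilon\circ\eta\beta\simeq\id$. Then
  \[
    \beta(\epsilon\lambda\circ\lambda\eta)\circ\eta\simeq
    \beta\epsilon\lambda\circ\eta\beta\lambda\circ\eta\simeq\eta,
  \]
  and the universal property of $\eta$ gives
  $\epsilon\lambda\circ\lambda\eta\simeq\id$.
\end{proof}

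\subsection{Presheaves and deloopings}\label{sec:presheaves}
We view $(\infty,n)$-categories as enriched in $\Cat_{(\infty,n-1)}$, and use the
following standard facts from \cite{GH,Hin20,Hin23,Hei23}.

\begin{notation}\label{not:presheaves}
  Put $\PP(\tX):=\FUN(\tX^\op,\CAT)$ and
  $\PP(\bJ):=\FUN(\bJ^\op,\mathbf{Cat}_2)$. In both cases the Yoneda embedding
  $y$ is the free cocompletion under weighted colimits, so a functor $k$ induces
  an adjunction $k_!\dashv k^*$ with $k_!y\simeq yk$. The universal property of
  $\PP(\tX)$ is an equivalence of functor $(\infty,2)$-categories. It therefore
  makes $\tX\mapsto\PP(\tX)$ a functor of $(\infty,3)$-categories, and $y$ a
  natural transformation.

  Colimits in $\PP(\bJ)$ are computed pointwise, and $\PP(\bJ)$ is generated
  under colimits by the objects $y(j)\times C$ with $C$ a cell. For
  $k\colon\bJ\to\bC$ we write $N_k\colon\bC\to\PP(\bJ)$ for the functor
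  $c\mapsto\bC(k-,c)$. The Yoneda lemma says that $N_y\simeq\id$.
\end{notation}

\begin{notation}\label{not:loops}
  Taking endomorphisms of the base object defines a functor $\Omega$ from pointed
  $(\infty,n)$-categories to $\Mon(\Cat_{(\infty,n-1)})$. It has a fully faithful
  left adjoint $B$, and both functors preserve finite products. Presheaves on
  $BE$ are right $E$-modules, with $y(*)$ the free module $E$.

  By Dunn additivity, $\Br:=\Mon(\Mon)$ is the $\infty$-category of braided
  monoidal $\infty$-categories, and we get an adjunction $B^2\dashv\Omega^2$
  between $\Br$ and pointed $(\infty,3)$-categories. For $\cB\in\Br$ we write
  $\circ$ for the product of the underlying object of $\Mon$, and $*$ for the
  multiplication of the monoid. In $\Omega^2\bC$ these are vertical and
  horizontal composition.
\end{notation}

\begin{observation}\label{obs:arrowhom}
  For functors $p,q\colon[1](K)\to\bC$ there is a natural equivalence
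  \[
    \FUN([1](K),\bC)(p,q)\simeq
    \bC(p0,q0)\times_{\FUN(K,\bC(p0,q1))}\bC(p1,q1),
  \]
  and likewise for $(\infty,2)$-categories. This comes from decomposing
  $[1](K)\times[1](K')$ into two triangles glued along $[1](K\times K')$; see
  \cite[\S4]{Rezk}.
\end{observation}

\subsection{Adjoining an adjoint}\label{sec:adjoin}
The next result will let us ignore the adjoints of the 1-morphisms in a retract.
Its analogue for ordinary monoidal categories is due to Delpeuch \cite{Del}.
Explicit descriptions of freely adjoined adjoints are given in \cite{DPP} for
categories and in \cite{Ab26} for $(\infty,2)$-categories, but we will not need
such a description.

\begin{propn}\label{propn:adjoin}
  Let $f\colon A\to X$ be a 1-morphism in an $(\infty,3)$-category $\bC$, and let
  $i\colon\bC\to\bC':=\bC\amalg_{[1]}\adj$ freely adjoin either a right or a left
  adjoint to $f$. Then $i$ is locally fully faithful.
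\end{propn}
\begin{proof}
  By reversing 1-morphisms we may assume that a right adjoint $f^R$ is adjoined.
  Fix $Z\in\bC$ and consider the natural transformation
  \[ j\colon M:=\bC(Z,-)\longrightarrow N:=\bC'(iZ,i-) \]
  of functors $\bC\to\mathbf{Cat}_2$. We must show that its components are fully
  faithful. Define a functor from $\bC$ to large $(\infty,2)$-categories by
  \[ G:=\PP M\times_{\PP N}\FUN([1],\PP N)\times_{\PP N}N, \]
  so that an object of $G(Y)$ is a triple $W=(P,n,\lambda\colon j_!P\to yn)$ with
  $P\in\PP(MY)$ and $n\in NY$. By Observation~\ref{obs:arrowhom},
  \begin{equation}\label{eq:comma}
    G(Y)(W,W')\simeq\PP(MY)(P,P')\times_{\PP(NY)(j_!P,\,yn')}NY(n,n').
  \end{equation}

  We claim that $G(f)$ has a right adjoint. Let $W'=(P',n',\lambda')\in G(X)$,
  and let $\epsilon_1\colon f_!f^*P'\to P'$ and
  $\epsilon_2\colon ff^Rn'\to n'$ be the counits. For $Q\in\PP(NA)$, applying
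  $f_!$ and composing with $y\epsilon_2$ gives a functor
  \begin{equation}\label{eq:third}
    \PP(NA)(Q,y(f^Rn'))\longrightarrow\PP(NX)(f_!Q,yn').
  \end{equation}
  It is an equivalence for representable $Q$, and hence for all $Q$ because both
  sides take weighted colimits to limits. Take $Q=j_!f^*P'$, and let $\lambda$
  be the preimage of the composite of $j_!\epsilon_1$ and $\lambda'$. Then
  $R:=(f^*P',f^Rn',\lambda)$ is an object of $G(A)$, and
  $(\epsilon_1,\epsilon_2)$ lifts to a morphism $G(f)R\to W'$. The induced
  functor
  \[ G(A)(W,R)\longrightarrow G(X)(G(f)W,W') \]
  is a map between pullbacks of the form \eqref{eq:comma}. It is an equivalence
  on the two outer terms by adjunction, and on the middle term by
  \eqref{eq:third}. This proves the claim.

  The projections $\PP M\leftarrow G\to N$ preserve the counits just constructed,
  so their naturality squares at $f$ are right adjointable. By
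  Theorem~\ref{thm:AGH}(3), the transformation $G\to N$, viewed as a functor from
  $\bC$ to an arrow $(\infty,3)$-category, takes $f$ to a left adjoint. By
  Theorem~\ref{thm:RV}(1) it extends uniquely to a transformation
  $\pi\colon G'\to N'$ of functors on $\bC'$, and uniqueness also gives
  $N'\simeq\bC'(iZ,-)$.

  Let $d\colon M\to G$ be the transformation
  $m\mapsto(ym,jm,\,j_!ym\simeq yjm)$. Its components are fully faithful by
  \eqref{eq:comma}. The object $d(\id_Z)$ of $G'(iZ)$ determines
  $s\colon N'\to G'$, and the Yoneda lemmas for $\bC'$ and $\bC$ give
  $\pi s\simeq\id$ and $sj\simeq d$. Hence in the sequence
  \[
    MY(m,m')\xrightarrow{j}NY(jm,jm')\xrightarrow{s}G(Y)(sjm,sjm')
    \xrightarrow{\pi}NY(jm,jm')
  \]
  both composites of two consecutive maps are equivalences. It follows that all
  three maps are equivalences.
\end{proof}

\section{Adjunctible retracts}\label{sec:retracts}

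In \S\ref{sec:weak} we isolate the part of adjunctibility that makes sense when
$f$ and $g$ have no adjoints. In \S\ref{sec:pointwise} we show that for
presheaves this part can be checked on components.

\subsection{Weak adjunctibility}\label{sec:weak}
A \emph{retract} $r=(f,g,\alpha)$ in $\bC$ consists of morphisms
$f\colon I\to X$ and $g\colon X\to I$ and an equivalence
$\alpha\colon\id_I\to gf$. We always take $I$ as the base object of $\bC$.

\begin{defn}[\cite{JFR}]
  If $f$ has a right adjoint $f^R$, with unit $\eta$ and counit $\epsilon$, put
  \[ \beta:=g\epsilon\circ\alpha f^R\colon f^R\to g. \]
  The retract is \emph{adjunctible} if $f$ has a right adjoint, $g$ has a left
  adjoint, and $\beta$ has a left adjoint in $\bC(X,I)$. We write $\Ret$ for the
  $\infty$-category of $(\infty,3)$-categories equipped with an adjunctible
  retract.
\end{defn}

\begin{observation}\label{obs:R}
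  Start from the free retract and form pushouts along $[1]\to\adj$ at $f$ and at
  $g$, and then along $[1]([1])\to[1](\adj)$ at $\beta$. Call the result $\bR$.
  By Theorem~\ref{thm:RV}(1) we have
  $\Ret\simeq(\Cat_{(\infty,3)})_{\bR/}$.
\end{observation}

\begin{notation}\label{not:gamma}
  Given a retract in $\bC$ and morphisms $u\colon Z\to I$ and $v\colon Z\to X$,
  whiskering with $g$ defines a functor
  \[ \gamma_{u,v}\colon[fu,v]\longrightarrow[gfu,gv]. \]
  There are commutative squares
  \begin{enumerate}[(a)]
  \item $\gamma_{u,v}\to\gamma_{uz,vz}$ for each 1-morphism $z\colon Z'\to Z$,
  \item $\gamma_{u,v}\to\gamma_{u',v}$ for each 2-morphism $u'\to u$,
  \item $\gamma_{u,v}\to\gamma_{u,v'}$ for each 2-morphism $v\to v'$,
  \item $\gamma_{u,v}\to\gamma_{Fu,Fv}$ for each functor $F\colon\bC\to\bD$.
  \end{enumerate}
  We write $\bC^+$ for the result of freely adjoining a right adjoint to $f$ and
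  a left adjoint to $g$. By Proposition~\ref{propn:adjoin}, the functor
  $\bC\to\bC^+$ is locally fully faithful.
\end{notation}

\begin{defn}
  A retract is \emph{weakly adjunctible} if every $\gamma_{u,v}$ has a left
  adjoint and all squares of type (a) are left adjointable.
\end{defn}

\begin{remark}
  This is a close relative of Gray's notion of a quasi-adjunction \cite{Gray}
  between $f$ and $g$, with invertible unit $\alpha$.
\end{remark}

\begin{propn}\label{propn:weak}
  A retract in $\bC$ is weakly adjunctible if and only if its image in $\bC^+$ is
  adjunctible. In that case its image under any functor is weakly adjunctible,
  and the squares of all four types (a)--(d) are left adjointable.
\end{propn}
\begin{proof}
  Suppose first that $f$ has a right adjoint in $\bC$. For
  $\theta\colon u\to f^Rv$, naturality of $\alpha$ gives
  \[ g(\epsilon v\circ f\theta)\circ\alpha u\simeq\beta v\circ\theta. \]
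  Thus the equivalences $[u,f^Rv]\simeq[fu,v]$ and $[gfu,gv]\simeq[u,gv]$
  identify $\gamma_{u,v}$ with the value at $\beta$ of the functor
  \[ \Phi_{u,v}\colon\bC(X,I)\to\CAT,\qquad w\mapsto[u,wv]. \]
  This identification is natural in $u$, $v$, $Z$, and $\bC$. Under it, each
  square in Notation~\ref{not:gamma} is the naturality square at $\beta$ of a
  natural transformation out of $\Phi_{u,v}$. Such a transformation is a functor
  $\bC(X,I)\to\FUN([1],\CAT)$. If $\beta$ is a right adjoint, then so is its
  image, which is therefore a left adjointable square by
  Theorem~\ref{thm:AGH}(3).

  Now let $\bC$ be arbitrary and suppose the retract is adjunctible in $\bC^+$.
  Any functor $\bC\to\bD$ extends to $\bC^+\to\bD^+$, so the retract is also
  adjunctible in $\bD^+$. Passing to $\bC^+$ and $\bD^+$ does not change the
  functors $\gamma_{u,v}$. The previous paragraph therefore shows that the
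  retract is weakly adjunctible in $\bC$ and in $\bD$, and that all squares
  (a)--(d) are left adjointable.

  Conversely, suppose the retract is weakly adjunctible, and put
  $\tK:=\bC^+(X,I)$. The assignment
  $\theta\mapsto\theta f\circ\eta\circ\alpha^{-1}$ is an equivalence
  $\tK(f^R,w)\simeq[gf,wf]$, natural in $w$. Its composite with
  $\beta^*\colon\tK(g,w)\to\tK(f^R,w)$ takes $\id_g$ to
  $\beta f\circ\eta\circ\alpha^{-1}\simeq\id_{gf}$, so by the Yoneda lemma this
  composite is whiskering with $f$. Hence the square in
  Lemma~\ref{lem:twoobjects} is equivalent to the square
  $\gamma_{g,\id_X}\to\gamma_{gf,f}$ of type (a), and $\beta$ has a left adjoint.
\end{proof}

In particular, adjunctible retracts are weakly adjunctible.

\begin{cor}\label{cor:pullback}
  A retract in a pullback $\bC_1\times_{\bC_0}\bC_2$ is weakly adjunctible if its
  images in $\bC_1$ and $\bC_2$ are.
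\end{cor}
\begin{proof}
  Each $\gamma_{u,v}$ is a pullback along two squares of type (d). By
  Observation~\ref{obs:squares}(2) it has a left adjoint and its projections are
  left adjointable. The projections are jointly conservative, so the squares of
  type (a) are left adjointable by Observation~\ref{obs:squares}(1).
\end{proof}

\subsection{Retracts of presheaves}\label{sec:pointwise}
We now prove a version of Theorem~\ref{thm:AGH}(3) for retracts.

\begin{thm}\label{thm:pointwise}
  Let $\tI\xrightarrow{f}\tX\xrightarrow{g}\tI$ be a retract in $\PP(\bJ)$, where
  $\bJ$ is an $(\infty,3)$-category. It is weakly adjunctible provided that:
  \begin{enumerate}[(1)]
  \item for all $j\in\bJ$, $b\in\tI_j$, and $x\in\tX_j$, the functor
    $\gamma_{b,x}\colon\tX_j(fb,x)\to\tI_j(gfb,gx)$ has a left adjoint;
  \item morphisms $b'\to b$ in $\tI_j$ and $x\to x'$ in $\tX_j$ induce left
    adjointable squares between these functors;
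  \item so do the 1-morphisms of $\bJ$.
  \end{enumerate}
\end{thm}
\begin{proof}
  A \emph{point} of a presheaf $\tZ$ is an object of some $\tZ_j$, or
  equivalently a map $z\colon y(j)\to\tZ$. By the Yoneda lemma, $\gamma_{uz,vz}$
  is one of the functors in (1). Call $\tZ$ \emph{good} if the following hold for
  all $u\colon\tZ\to\tI$ and $v\colon\tZ\to\tX$: the functor $\gamma_{u,v}$ has a
  left adjoint, and the squares $\gamma_{u,v}\to\gamma_{uz,vz}$ indexed by the
  points of $\tZ$ are left adjointable, with jointly conservative source
  components. By Observation~\ref{obs:squares}(1), any map between good
  presheaves induces left adjointable squares of type (a). It therefore suffices
  to show that every presheaf is good.

  The presheaf $y(j)$ is good by (1) and (3). Next let
  $\tZ=y(j)\times[1](K)$ with $K=[0]$ or $[1]$. Then $u$ and $v$ are functors
  from $[1](K)$ to $\tI_j$ and $\tX_j$, and Observation~\ref{obs:arrowhom} gives
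  \[
    \gamma_{u,v}\simeq
    \gamma_{u0,v0}\times_{\Fun(K,\gamma_{u0,v1})}\gamma_{u1,v1}.
  \]
  The two squares in this pullback are left adjointable, since evaluating them at
  an object of $K$ gives squares as in (2). Hence $\gamma_{u,v}$ has a left
  adjoint, and its projections to the two outer terms are left adjointable and
  jointly conservative. Restriction to any point of $\tZ$ is one of these
  projections followed by a square as in (3). Thus $\tZ$ is good.

  Finally, let $\tZ$ be a colimit of good presheaves $\tZ_s$. Then $\gamma_{u,v}$
  is the limit of the corresponding functors for the $\tZ_s$, along left
  adjointable squares. So it has a left adjoint, and the projections are left
  adjointable and jointly conservative. Every object of a colimit of
  $(\infty,2)$-categories is equivalent to the image of an object in one of the
  terms, so every point of $\tZ$ factors through some $\tZ_s$. Hence $\tZ$ is
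  good. Since the objects $y(j)\times C$ generate $\PP(\bJ)$ under colimits, the
  proof is complete.
\end{proof}

\section{Bialgebras and fibre functors}\label{sec:bialg}

We construct monadic adjunctions for oplax monoidal monads in \S\ref{sec:opl},
and describe bialgebras as monads of this kind in \S\ref{sec:bimonads}. In
\S\ref{sec:fibre} we determine which adjunctions correspond to coHopf algebras.

\subsection{Oplax monoidal monads}\label{sec:opl}
Oplax monoidal functors can be viewed either as oplax transformations or as maps
of fibrations. We use the first description to find adjoints, and the second to
form algebras over a monad.

\begin{defn}
  Let $\MON$ be the locally full sub-$(\infty,2)$-category of
  $\FUN(\Delta^\op,\CAT)^{\oplax}$ whose objects are the monoids and whose
  morphisms have invertible naturality cells at the inert maps of $\Delta^\op$.
\end{defn}

\begin{observation}\label{obs:doctrinal}
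  By Theorem~\ref{thm:AGH}(1), the morphisms of $\MON$ are the functors between
  the associated cartesian fibrations over $\Delta$ that preserve cartesian
  morphisms over inert maps. These are the usual oplax monoidal functors. In
  particular $\MON$ has finite products, it contains $\Mon$ as a subcategory, and
  $\MON(*,\cV)\simeq\coAlg(\cV)$.

  By Theorem~\ref{thm:AGH}(2), a morphism of $\MON$ has a left adjoint if and
  only if it is strong monoidal and its underlying functor has a left adjoint.
  Indeed, the naturality cells of the left adjoint are mates, and these are
  invertible at inert maps because inert maps act by projections. This is
  doctrinal adjunction \cite{Kelly,HHLN}.
\end{observation}

\begin{lemma}\label{lem:monadiccart}
  Let $p\colon\cE\to S$ be a cartesian fibration and $U\colon\cD\to\cE$ a monadic
  functor whose unit is inverted by $p$. Then $pU$ is a cartesian fibration, and
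  $U$ preserves and reflects cartesian morphisms.
\end{lemma}
\begin{proof}
  Let $\widehat\cE\to[1]$ be the cocartesian fibration classified by $p$. Its
  fibres are $\cE$ and $S$, and $\widehat\cE(x,s)\simeq S(px,s)$. A morphism
  $x'\to x$ of $\cE$ is $p$-cartesian exactly when it exhibits $x'$ as
  $x\times_{px}px'$ in $\widehat\cE$. Define $\widehat\cD$ from $pU$ in the same
  way, and let $\widehat U\colon\widehat\cD\to\widehat\cE$ extend $U$ by $\id_S$.

  The functor $\widehat U$ is conservative. Since $p$ inverts the unit, the
  fibrewise left adjoints give a left adjoint of $\widehat U$. A
  $\widehat U$-split simplicial object lies in a single fibre and has a colimit
  there whose image is split. This remains a colimit in $\widehat\cD$, because
  $p$ preserves split colimits. Thus $\widehat U$ is monadic, and so it creates
  limits.

  Given $a\in\cD$ and $s'\to pUa$, the pullback $Ua\times_{pUa}s'$ exists in
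  $\widehat\cE$ and lies over $s'$. It therefore lifts to a pullback in
  $\widehat\cD$. This gives a cartesian lift of $s'\to pUa$ at $a$ that is
  preserved by $U$. As $U$ is conservative, it also reflects cartesian morphisms.
\end{proof}

\begin{propn}\label{propn:EMopl}
  The restriction $\res\colon\Fun(\adj,\MON)\to\Fun(\mnd,\MON)$ has a fully
  faithful right adjoint $\EM$, whose values are monadic on underlying
  $\infty$-categories.
\end{propn}
\begin{proof}
  Both functors in Theorem~\ref{thm:RV}(2) preserve constant diagrams. Slicing
  over the constant diagram at $\Delta$, we obtain an adjunction
  $\res\dashv\EM$ for diagrams in $(\CAT)_{/\Delta}$, with $\EM$ fully faithful.
  We show that it restricts to diagrams in $\MON$.

  Let $T$ be a monad in $\MON$ on $\cE\to\Delta$, and let $F\dashv U$ with
  $U\colon\cD\to\cE$ be the adjunction $\EM(T)$. By Lemma~\ref{lem:monadiccart},
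  $\cD\to\Delta$ is a cartesian fibration and $U$ preserves and reflects
  cartesian morphisms. Since $UF$ preserves cartesian morphisms over inert maps,
  so does $F$. The right adjoint $\EM$ commutes with taking fibres, so each
  $U_n\colon\cD_n\to\cE_n$ is monadic. The Segal maps now form a left adjointable
  square $U_n\to U_1^{\times n}$ between monadic functors that is invertible on
  targets. It is invertible by Observation~\ref{obs:funadj}. Hence $\EM(T)$ is an
  adjunction in $\MON$.

  Finally, consider a map over $\Delta$ from an adjunction in $\MON$ to $\EM(T)$.
  Because $U$ reflects cartesian morphisms, this map lies in $\MON$ if and only
  if its restriction to $\mnd$ does.
\end{proof}

\subsection{Bialgebras as monads}\label{sec:bimonads}
For $\cB\in\Br$, the $\infty$-category $\coAlg(\cB)=\MON(*,\cB)$ of coalgebras
for $\circ$ is monoidal under $*$. We define bialgebras as in \cite{JFR}.

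\begin{defn}\label{def:hopf}
  A \emph{bialgebra} in $\cB$ is an algebra in $\coAlg(\cB)$. It is
  \emph{coHopf} if the \emph{coshear map}
  \[
    H*H\xrightarrow{\delta*H}(H\circ H)*(H\circ1)\simeq(H*H)\circ(H*1)
    \xrightarrow{m\circ H}H\circ H
  \]
  is invertible, where $m$ and $\delta$ are the multiplication and
  comultiplication. In terms of a single tensor product with braiding $c$, this
  map is $(m\otimes\id)(\id\otimes c)(\delta\otimes\id)$. We write $\Bi\to\Br$
  and $\Hopf\to\Br$ for the left fibrations whose fibres are the spaces of
  bialgebras and of coHopf algebras.
\end{defn}

\begin{observation}\label{obs:H}
  The space of coHopf algebras in $\cB$ is an accessible, limit-preserving
  functor of $\cB$, and so is corepresented by some $\cH\in\Br$. This is the
  \emph{free braided monoidal $\infty$-category on a coHopf algebra}, and
  $\Hopf\simeq\Br_{\cH/}$.
\end{observation}

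\begin{construction}\label{constr:D}
  For $\tA=\mnd$ or $\adj$, consider the pullback
  \[ \Br\times_{\RMod(\MON)}\RMod(\Fun(\tA,\MON)). \]
  Here $\cB\in\Br$ maps to $\cB$ acting on itself from the right, and the second
  factor maps by evaluation at the object of $\mnd$. Let $\sD(\tA)$ be the full
  subcategory where the acting monoid is a constant diagram of shape $\tA$.
  Constancy is a property, since the classifying space of $\tA$ is contractible.

  The functors $\res$ and $\EM$ of Proposition~\ref{propn:EMopl} preserve
  products and constant diagrams, and the unit and counit are invertible at the
  object of $\mnd$. They therefore induce an adjunction over $\Br$,
  \[ \res\colon\sD(\adj)\rightleftarrows\sD(\mnd):\EM, \]
  with $\EM$ fully faithful.
\end{construction}

\begin{observation}\label{obs:endfree}
  Let $E$ be a monoid in an $(\infty,2)$-category $\tK$ with finite products, and
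  let $\RMOD_E(\tK)$ be the $(\infty,2)$-category of right $E$-modules.
  Restriction along the unit is an equivalence
  $\RMOD_E(\tK)(E,M)\simeq\tK(*,M)$. On underlying spaces this is the universal
  property of a free module. The general case follows by applying that to the
  cotensors $M^{[n]}$, after embedding $\tK$ in $\PP(\tK)$.

  Put $\cV:=\tK(*,E)$. The product-preserving functor $\tK(*,-)$ makes $\cV$ an
  $(\End_E(E),\cV)$-bimodule, and we have just seen that it is freely generated
  by its unit on either side. This gives a monoidal equivalence
  $\End_E(E)\simeq\cV$, natural in $(\tK,E)$, under which $v\in\cV$ acts by left
  multiplication.
\end{observation}

\begin{propn}\label{propn:bimonad}
  There is an equivalence $\sD(\mnd)\simeq\Bi$ over $\Br$, under which a
  bialgebra $H$ corresponds to the oplax monoidal monad $H*-$.
\end{propn}
\begin{proof}
  Let $K$ be an $\infty$-category. A functor $\cB\colon K\to\Br$ gives a monoid
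  in $\tK:=\FUN(K,\MON)$. By construction, a lift of $\cB$ to $\sD(\mnd)$ is a
  functor $\mnd\to\RMOD_\cB(\tK)$ that takes the base object to the free module
  $\cB$. As $\Delta_+$ is the free monoidal $\infty$-category on an algebra, this
  is an algebra in $\End_\cB(\cB)$. By Observation~\ref{obs:endfree}, it is the
  same as an algebra in
  \[ \tK(*,\cB)\simeq\lim_{k\in K}\coAlg(\cB_k), \]
  that is, a lift of $\cB$ to $\Bi$. These equivalences of spaces are natural in
  $(K,\cB)$, and the Yoneda lemma gives the result.
\end{proof}

\subsection{Fibre functors}\label{sec:fibre}
We next express the coHopf condition as a projection formula.

\begin{defn}
  Let $\Aug$ be the $\infty$-category of triples $(\cB,\cA,\omega)$, where
  $\cB\in\Br$, $\cA$ is a right $\cB$-module in $\Mon$, and
  $\omega\colon\cA\to\cB$ is a map of such modules. We write $\circ$ for the
  product of $\cA$ and $*$ for the action, and put $\iota b:=1*b$.

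  If $\omega$ has a left adjoint $L$, then for $a\in\cA$ the square
  $\omega\to\omega$ given by $a\circ-$ and $\omega a\circ-$ has a mate
  \[ \pi_{a,b}\colon L(\omega a\circ b)\longrightarrow a\circ Lb. \]
  We call the triple a \emph{fibre functor} if $L$ exists and all the maps
  $\pi_{a,b}$ are invertible. Let $\Fib\subseteq\Aug$ be the subcategory of fibre
  functors and those morphisms whose underlying square $\omega\to\omega'$ is left
  adjointable.
\end{defn}

\begin{observation}\label{obs:EH}
  Since the action is monoidal, there are equivalences
  $a\circ\iota b\simeq a*b\simeq\iota b\circ a$, natural in $a$ and compatible
  with $\omega$. So the three squares $\omega\to\omega$ given by
  $-\circ\iota b$, by $-*b$, and by $\iota b\circ-$ are equivalent. For a fibre
  functor they are all left adjointable.
\end{observation}

\begin{propn}\label{propn:tannaka}
  There is an adjunction $h\colon\Fib\rightleftarrows\Hopf:\EM$ over $\Br$ with
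  $\EM$ fully faithful. The coHopf algebra $h(\cB,\cA,\omega)$ has underlying
  object $\omega L1$.
\end{propn}
\begin{proof}
  By Observations~\ref{obs:funadj} and~\ref{obs:doctrinal}, an object of
  $\sD(\adj)$ is a triple $(\cB,\cA,\omega)$ where $\cA$ is a right $\cB$-module
  in $\MON$, the module map $\omega$ is a strong monoidal right adjoint, and the
  squares $-*b$ are left adjointable. Morphisms are maps of triples that give
  left adjointable squares, and they may be oplax monoidal on $\cA$. By
  Observation~\ref{obs:EH}, $\Fib$ is therefore a subcategory of $\sD(\adj)$. We
  show that the adjunction of Construction~\ref{constr:D} restricts to $\Fib$ and
  $\Hopf\subseteq\Bi\simeq\sD(\mnd)$.

  Let $(\cB,\cA,\omega)\in\sD(\adj)$ have associated bialgebra $H$, so that
  $\omega L\simeq H*-$ as oplax monoidal monads. The map $\pi_{a,b}$ is the oplax
  structure map $L(\omega a\circ b)\to L\omega a\circ Lb$ followed by the counit
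  at $a$. Hence $\omega(\pi_{L1,1})$ is the coshear map of $H$. This shows that
  $\res$ takes $\Fib$ to $\Hopf$; we call the restriction $h$.

  Now let $H$ be coHopf and $(\cB,\cA,\omega)=\EM(\cB,H)$. As $\omega$ is
  conservative and strong monoidal, an oplax monoidal functor to $\cA$ is strong
  whenever its composite with $\omega$ is. This applies to the action map, to the
  values of $\EM$ on morphisms, and to the unit maps. It remains to show that
  each $\pi_{a,b}$ is invertible.

  We know that $\pi_{\iota x,b}$ is invertible for all $x,b\in\cB$, by
  Observation~\ref{obs:EH}. By pasting of mates, $\pi_{a\circ a',1}$ is the
  composite
  \[
    L(\omega a\circ\omega a')\xrightarrow{\pi_{a,\omega a'}}a\circ L\omega a'
    \xrightarrow{a\circ\pi_{a',1}}a\circ a'\circ L1.
  \]
  Suppose $\pi_{a,1}$ is invertible. This formula for the pair $(\iota x,a)$
  shows that $\pi_{a*x,1}$ is invertible. The formula for the pair $(a,\iota x)$
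  then shows that $\pi_{a,x}$ is invertible. So it is enough to treat
  $\pi_{a,1}$. This map is invertible for $a=L1$ since $H$ is coHopf, and
  therefore also for $a=Lx\simeq L1*x$.

  An arbitrary $a$ is the colimit of an $\omega$-split simplicial object whose
  terms have the form $Lx$. The source $\omega L\omega a$ and the target
  $\omega a\circ H$ of $\omega(\pi_{a,1})$ are both functors of $\omega a$, so
  both preserve this colimit. Thus $\omega(\pi_{a,1})$ is invertible, and hence
  so is $\pi_{a,1}$.
\end{proof}

\section{Retracts and Hopf algebras}\label{sec:main}

In \S\ref{sec:tau} we associate a fibre functor to each adjunctible retract. In
\S\ref{sec:gluing} we show that all fibre functors, and all morphisms between
them, come from retracts. The theorems of the introduction are deduced in
\S\ref{sec:final}.

\subsection{The fibre functor of a retract}\label{sec:tau}
The construction applies the functor corepresented by the base object and then
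takes loops.

\begin{construction}\label{constr:tau}
  For a retract $r$ in $\bC$, the diagram
  \[ \bC(I,I)\xrightarrow{f_*}\bC(I,X)\xrightarrow{g_*}\bC(I,I) \]
  is a retract of right modules over the monoid $\bC(I,I)$ in
  $\Cat_{(\infty,2)}$. A monoid is canonically a monoid in pointed objects. A
  module in pointed objects is a module together with a point, or equivalently
  with a map from the free module of rank one. So this diagram amounts to a
  monoid, a right module, and a module map back to the monoid, all in pointed
  $(\infty,2)$-categories. Applying $\Omega$ gives an object
  \[ \tau(\bC,r):=(\Omega^2\bC,\ [f,f],\ \omega)\in\Aug,\qquad
     \omega(a)=\alpha^{-1}\circ ga\circ\alpha. \]
  This is functorial in $(\bC,r)$, and $\tau$ inverts locally fully faithful
  functors.
\end{construction}

\begin{lemma}\label{lem:taufib}
  The functor $\tau$ restricts to a functor $\Ret\to\Fib$. The coHopf algebra
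  $h\tau(\bC,r)$ has underlying object \eqref{eq:H}.
\end{lemma}
\begin{proof}
  Up to conjugation by $\alpha$, the functor $\omega$ is $\gamma_{\id_I,f}$. The
  squares in the definition of $\Fib$ are of types (c) and (d), so they are left
  adjointable by Proposition~\ref{propn:weak}. The proof of that proposition
  identifies $\omega$ with the functor
  $\alpha^{-1}\circ\beta f\circ-\colon[\id_I,f^Rf]\to\Omega^2\bC$. Its left
  adjoint is $\beta^Lf\circ\alpha\circ-$, which gives the formula for
  $\omega L1$.
\end{proof}

\begin{observation}\label{obs:sameobject}
  In \cite{JFR} the object $H$ is written more symmetrically, as a composite
  \[ \id_I\to f^Rg^L\to gf\to\id_I. \]
  The first map is the unit $\id_I\to gg^L$ followed by $\beta^Lg^L$. The second
  is the horizontal composite of $\beta$ with the map $g^L\to f$ adjoint to
  $\alpha$, and the third is $\alpha^{-1}$. By interchange we may apply
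  $g^L\to f$ directly after the unit, and these two compose to $\alpha$. What
  remains is \eqref{eq:H}.
\end{observation}

\begin{notation}
  For $T=(\cB,\cA,\omega)\in\Aug$, put $\bJ:=B^2\cB$ and let $\rho_T$ be the
  retract
  \[ B\cB\xrightarrow{B\iota}B\cA\xrightarrow{B\omega}B\cB \]
  of right $B\cB$-modules. We view it as a retract in $\PP(\bJ)$ with base object
  $y(*)$.
\end{notation}

\begin{lemma}\label{lem:mapstotau}
  Naturally in $(\bC,r)$, the space of morphisms $T\to\tau(\bC,r)$ in $\Aug$ is
  equivalent to the space of pairs $(k,\lambda)$, where $k\colon\bJ\to\bC$ is a
  functor and $\lambda\colon\rho_T\to N_kr$ is a map of retracts whose component
  $y(*)\to N_kI$ classifies an equivalence $k(*)\to I$. The pair $(y,\id)$
  corresponds to an equivalence $c_T\colon T\to\tau(\PP(\bJ),\rho_T)$.
\end{lemma}
\begin{proof}
  Since $B$ and $\Omega$ preserve products, their adjunction extends to monoids
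  and modules. A morphism $T\to\tau(\bC,r)$ is thus a monoid map
  $B\cB\to\bC(I,I)$ together with an extension of it to a map of retracts of
  $B\cB$-modules. The monoid map is a functor $k\colon\bJ\to\bC$ with an
  equivalence $k(*)\to I$. The extension is a map $\rho_T\to N_kr$ whose base
  component is identified with the map classifying that equivalence. This gives
  the first claim. The second is the Yoneda lemma together with the full
  faithfulness of $B$.
\end{proof}

\subsection{Gluing}\label{sec:gluing}
A morphism from $T$ to the fibre functor of $(\bC,r)$ need not come from a
functor $\PP(\bJ)\to\bC$, as $\bC$ may have no colimits. We will show that it
does come from a span.

\begin{propn}\label{propn:glue}
  For each $T\in\Fib$ there is an object $x_T\in\Ret$ and an equivalence
  $c_T\colon T\simeq\tau x_T$ with the following property. For every $x\in\Ret$
  and every morphism $t\colon T\to\tau x$ in $\Fib$, there is a span
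  \[ x_T\xleftarrow{\ p\ }z\xrightarrow{\ q\ }x \]
  in $\Ret$ such that $\tau(p)$ is invertible and
  $t\simeq\tau(q)\,\tau(p)^{-1}c_T$.
\end{propn}
\begin{proof}
  Given a weakly adjunctible retract in a locally small $(\infty,3)$-category, we
  can restrict to the full subcategory on its two objects and then apply $(-)^+$.
  By Propositions~\ref{propn:adjoin} and~\ref{propn:weak} this functorially
  produces an object of $\Ret$ with the same value of $\tau$. If the retract was
  already adjunctible, the new object maps to the old one, compatibly with this
  identification. It therefore suffices to construct $x_T$ and the span among
  weakly adjunctible retracts in locally small $(\infty,3)$-categories.

  We take $x_T=(\PP(\bJ),\rho_T)$, with $c_T$ as in Lemma~\ref{lem:mapstotau}. To
  see that $\rho_T$ is weakly adjunctible we use Theorem~\ref{thm:pointwise}.
  Condition (1) says that $\omega$ has a left adjoint. Condition (2) concerns the
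  squares $-\circ\iota b$ and $a\circ-$, which are left adjointable by
  Observation~\ref{obs:EH} and the definition of a fibre functor. Condition (3)
  holds because every 1-morphism of $\bJ$ is invertible.

  Now let $x=(\bC,r)$, and let $t$ correspond to $(k,\lambda)$. Form the pullback
  \[
    \begin{tikzcd}
      \bG \ar[r] \ar[d,"q"'] & \FUN([1],\PP(\bJ)) \ar[d,"\mathrm{ev}_1"] \\
      \bC \ar[r,"N_k"'] & \PP(\bJ),
    \end{tikzcd}
  \]
  and let $p\colon\bG\to\PP(\bJ)$ be evaluation at $0$. An object of $\bG$ is an
  object $c\in\bC$ with a map $P\to N_kc$. The pair $\tilde r:=(\lambda,r)$ is a
  retract in $\bG$ with $p\tilde r=\rho_T$ and $q\tilde r=r$.

  We claim that $\tilde r$ is weakly adjunctible. By
  Corollary~\ref{cor:pullback}, it suffices to check this for $\lambda$, viewed
  as a retract in $\FUN([1],\PP(\bJ))\simeq\PP([1]^\op\times\bJ)$. We apply
  Theorem~\ref{thm:pointwise} again. Conditions (1) and (2) hold for $\rho_T$ by
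  the previous paragraph. They hold for $N_kr$ by Proposition~\ref{propn:weak},
  since they concern squares of types (b) and (c) in $\bC$. Up to equivalence,
  the only non-trivial square in condition (3) comes from the morphism of $[1]$.
  This is the square underlying $t$, which is left adjointable because $t$ lies
  in $\Fib$.

  The canonical map $y\to N_kk$ defines a functor $\tilde k\colon\bJ\to\bG$ with
  $p\tilde k=y$ and $q\tilde k=k$. Naturality of the tautological transformation
  $p\to N_kq$ gives a commutative square of functors $\bG\to\PP(\bJ)$,
  \[
    \begin{tikzcd}
      N_{\tilde k} \ar[r,"q_*"] \ar[d,"p_*"'] & N_kq \ar[d] \\
      N_yp \ar[r] & N_yN_kq,
    \end{tikzcd}
  \]
  which is a pullback by Observation~\ref{obs:arrowhom}. Under $N_y\simeq\id$ the
  right vertical map is the identity and the bottom map is the tautological one.
  Hence $p_*$ is an equivalence, and $q_*p_*^{-1}$ is the tautological
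  transformation.

  Evaluate $p_*^{-1}$ at $\tilde r$ to get
  $\tilde\lambda\colon\rho_T\to N_{\tilde k}\tilde r$, with
  $p_*\tilde\lambda\simeq\id$ and $q_*\tilde\lambda\simeq\lambda$. Its base
  component classifies a morphism from $\tilde k(*)$ to the base object
  $\tilde I$ of $\tilde r$. Both $p$ and $q$ invert this morphism, so it is an
  equivalence. By Lemma~\ref{lem:mapstotau}, the pair $(\tilde k,\tilde\lambda)$
  defines $s\colon T\to\tau(\bG,\tilde r)$ with $\tau(p)s\simeq c_T$ and
  $\tau(q)s\simeq t$. Finally, $\tau(p)$ is invertible, because $p$ induces
  equivalences on all mapping $(\infty,2)$-categories out of
  $\tilde I\simeq\tilde k(*)$. We can thus take $z=(\bG,\tilde r)$.
\end{proof}

\subsection{The universal retract of a Hopf algebra}\label{sec:final}
We now combine the two comparisons.

\begin{construction}
  Put $F:=h\tau\colon\Ret\to\Hopf$. This lifts $\Omega^2\colon\Ret\to\Br$ along
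  the left fibration $\Br_{\cH/}\to\Br$. Since $\bR$ is initial in $\Ret$, such a
  lift is determined by its value $\phi\colon\cH\to\Omega^2\bR$ at $\bR$: it
  takes $r\colon\bR\to\bC$ to $(\Omega^2r)\phi$. It follows that $F$ has a left
  adjoint, given by the pushout
  \[ \Lambda(\cB,H):=B^2\cB\amalg_{B^2\cH}\bR. \]
\end{construction}

\begin{thm}\label{thm:main}
  The functor $\Lambda\colon\Hopf\to\Ret$ is fully faithful. Equivalently,
  \[ \cB\longrightarrow\Omega^2\bigl(B^2\cB\amalg_{B^2\cH}\bR\bigr) \]
  is an equivalence for every coHopf algebra in every $\cB\in\Br$.
\end{thm}
\begin{proof}
  Let $\eta$ and $\epsilon$ be the unit and counit of $\Lambda\dashv F$, and put
  $\sigma_x:=F\epsilon_x\colon F\Lambda Fx\to Fx$. Given $x,x'\in\Ret$, call a
  morphism $\psi\colon Fx\to Fx'$ \emph{compatible} if
  $\sigma_{x'}\,F\Lambda(\psi)\simeq\psi\,\sigma_x$. Compatible morphisms are
  closed under composition, the inverse of a compatible equivalence is
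  compatible, and $F$ takes every morphism of $\Ret$ to a compatible one. We will
  show that all morphisms $Fx\to Fx'$ are compatible.

  First consider $h(t)$ for a morphism $t\colon\tau x\to\tau x'$ in $\Fib$. Put
  $T=\tau x$ and apply Proposition~\ref{propn:glue} to $\id_T$ and to $t$. This
  shows that $h(c_T^{-1})\colon Fx_T\to Fx$ and
  $h(tc_T^{-1})\colon Fx_T\to Fx'$ are compatible. Hence so is $h(t)$.

  For a general $\psi\colon Fx\to Fx'$, the adjunction $h\dashv\EM$ of
  Proposition~\ref{propn:tannaka} gives morphisms
  \[ \tau x\xrightarrow{\ t\ }\EM(Fx')\xleftarrow{\ t'\ }\tau x' \]
  adjoint to $\psi$ and to the identity. As $\EM$ is fully faithful, $h(t')$ is
  invertible and $\psi\simeq h(t')^{-1}h(t)$. By Proposition~\ref{propn:glue} the
  middle object is equivalent to $\tau x''$ for some $x''\in\Ret$. So $\psi$ is
  compatible by the previous case.

  Both $h$ and $\tau$ are essentially surjective, so it remains to show that
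  $\eta_{Fx}\colon Fx\to F(\Lambda Fx)$ is invertible for every $x$. One triangle
  identity gives $\sigma_x\eta_{Fx}\simeq\id$. Compatibility of $\eta_{Fx}$ and
  the other triangle identity give
  \[
    \eta_{Fx}\,\sigma_x\simeq\sigma_{\Lambda Fx}\,F\Lambda(\eta_{Fx})
    =F(\epsilon_{\Lambda Fx}\,\Lambda\eta_{Fx})\simeq\id.\qedhere
  \]
\end{proof}

\begin{cor}\label{cor:free}
  The functor $\phi\colon\cH\to\Omega^2\bR$ is an equivalence of braided monoidal
  $\infty$-categories. It takes the generator to the object \eqref{eq:H}.
\end{cor}
\begin{proof}
  Take $\cB=\cH$ in Theorem~\ref{thm:main}, and use Lemma~\ref{lem:taufib}.
\end{proof}

\begin{cor}
  The functor $F$ exhibits $\Hopf$ as the localization of $\Ret$ at the morphisms
  inverted by $\Omega^2$. Two objects of $\Ret$ have equivalent images in $\Hopf$
  if and only if they receive such morphisms from a common third object.
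\end{cor}
\begin{proof}
  A functor with a fully faithful adjoint is a localization at the morphisms it
  inverts, and $\Hopf\to\Br$ is conservative. For the common third object take
  $\Lambda Fx$.
\end{proof}

Finally, we realize Hopf algebras inside a prescribed $(\infty,3)$-category. We
do this first for our construction and then for that of \cite{JFR}.

\begin{propn}\label{propn:ambient}
  Let $\bC$ be a pointed $(\infty,3)$-category and
  $\chi\colon\Omega^2\bR\to\Omega^2\bC$ a braided monoidal functor. There is a
  pointed, locally fully faithful functor $\bC\to\bD$ and a pointed functor
  $r\colon\bR\to\bD$ such that $\Omega^2r\simeq\chi$ under the equivalence
  $\Omega^2\bC\simeq\Omega^2\bD$.
\end{propn}
\begin{proof}
  Put $\cB:=\Omega^2\bC$, let $H$ be the coHopf algebra classified by $\chi\phi$,
  and let $T:=\EM(\cB,H)$. Let $k\colon\bJ=B^2\cB\to\bC$ be the counit. Since
  $k_!y\simeq yk$, the functor $k_!\colon\PP(\bJ)\to\PP(\bC)$ induces the
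  identity of $\cB$ on double loops. The retract $k_!\rho_T$ is weakly
  adjunctible by Proposition~\ref{propn:weak}.

  Let $\bD_0\subseteq\PP(\bC)$ be the full subcategory on the representables and
  $k_!B\cA$, and put $\bD:=\bD_0^+$. Then $\bC\to\bD$ is locally fully faithful,
  and $k_!\rho_T$ becomes an adjunctible retract $r$ in $\bD$. The functor $k_!$
  induces a morphism $x_T\to(\bD,r)$ in $\Ret$, which identifies $F(\bD,r)$ with
  $hT\simeq(\cB,H)$. This says that $(\Omega^2r)\phi\simeq\chi\phi$, and $\phi$
  is invertible by Corollary~\ref{cor:free}.
\end{proof}

\begin{thm}\label{thm:JFR}
  Let $\bC$ be a pointed $(\infty,3)$-category and $H$ a coHopf algebra in
  $\cB:=\Omega^2\bC$. There is a pointed, locally fully faithful functor
  $\bC\to\bD$ and an adjunctible retract in $\bD$ whose coHopf algebra in the
  sense of \cite{JFR} is $H$. This applies in particular to $\bC=B^2\cB$ for any
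  braided monoidal $\infty$-category $\cB$.
\end{thm}
\begin{proof}
  We use two facts from \cite{JFR}. First, their construction is restriction
  along a fixed pointed functor with target $\bR$. So there is a coHopf algebra
  $H^\wedge$ in $\Omega^2\bR$ such that they assign $(\Omega^2r)(H^\wedge)$ to
  any retract $r\colon\bR\to\bD$. Second, every coHopf algebra in a presentably
  braided monoidal $\infty$-category $\cV$ arises in this way with
  $\Omega^2\bD\simeq\cV$.

  Take $\cV$ to be the $\infty$-category of presheaves of spaces on $\cB$, with
  Day convolution. It contains $\cB$ as a full braided monoidal subcategory. We
  obtain a braided monoidal functor $\chi\colon\Omega^2\bR\to\cV$ with
  $\chi(H^\wedge)\simeq H$. By Corollary~\ref{cor:free}, $\chi$ classifies a
  coHopf algebra $H'$ in $\cV$. By Observation~\ref{obs:sameobject}, $H'$ has the
  same underlying object as $\chi(H^\wedge)$, and this object lies in $\cB$. So
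  $H'$ is a coHopf algebra in $\cB$, and $\chi$ factors through $\cB$.

  Proposition~\ref{propn:ambient} now gives $\bC\to\bD$ and $r\colon\bR\to\bD$
  with $\Omega^2r\simeq\chi$. Hence $(\Omega^2r)(H^\wedge)\simeq H$.
\end{proof}

\end{document}
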